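\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\ec}{\prec_{\exists}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Extremal valued fields]{An Elementary Proof of the
Characterization of Extremal Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Azgin--Kuhlmann--Pop characterization of
extremal valued fields. It uses only classical valuation theory and
basic model theory, and assumes no Ax--Kochen--Ershov Principle.
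\end{abstract}

\maketitle

\section{Introduction}

A valued field is {\em extremal} if every polynomial in several
variables, evaluated on the valuation ring, attains a largest value,
possibly $\infty$. The notion goes back to Ershov's work on valued skew
fields~\cite{Er1} and received its present form in \cite{Er2}
and~\cite{AKP}. The purpose of this paper is to simplify the proof of the
following two theorems of Azgin, Kuhlmann and Pop~\cite{AKP}.

\begin{theorem}\label{char0}
A nontrivially valued field of residue characteristic $0$ is extremal if
and only if it is henselian and has either a $\Z$-group as its value
group, or a divisible value group and a large residue field.
\end{theorem}

By Ostrowski's Lemma, this is a special case of their main result:

\begin{theorem}\label{gen}
Every nontrivially valued extremal field $\ca{K}=(K,\Gamma,\bk;v)$ is
algebraically complete and satisfies one of the following:
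\begin{itemize}
\item[(i)] $\Gamma$ is a $\Z$-group;
\item[(ii)] $\Gamma$ is divisible and $\bk$ is large.
\end{itemize}
For perfect $K$ with $\cha\bk=\cha K$, these conditions are also
sufficient for extremality.
\end{theorem}

Nontriviality is tacit in \cite{AKP} and explicit in~\cite{AK}. It is
needed because a trivially valued field is always extremal, large or not.

In \cite{AKP}, necessity is derived from the results of \cite{KuAS} on
algebraically maximal fields, the structure theory of regular ordered
groups, and three separate arguments with test polynomials. In
Section~\ref{sectprop} we obtain algebraic completeness directly, by
orthogonalization. The conditions on $\Gamma$ and $\bk$ then come from
two applications of one short lemma.

The proof of sufficiency in \cite{AKP}, like its extension to mixed
characteristic by Anscombe and Kuhlmann~\cite{AK}, quotes the
Ax--Kochen--Ershov Principles for tame fields~\cite{KuT}. These rest on
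two deep results, the Generalized Stability Theorem~\cite{KuI} and the
Henselian Rationality Theorem~\cite{KuII}; the latter has recently been
reproved by Ducros and Loeser~\cite{DL} using stable completions. The
proof in \cite{AKP} also quotes Ershov's theorem on discretely valued
fields and a theorem on rational places over large fields.

Section~\ref{sectchar} assumes none of this. Its main point is that a
maximal field has no proper immediate extensions, so that henselian
rationality is not needed once the ground field has been made maximal.
This change of ground field can be carried out inside an elementary
extension. Over a maximal field, the one case of stability that we need
follows by counting dimensions. The argument treats (i) and (ii) together
and also covers mixed characteristic; see Section~\ref{sectfurther}.

\section{Preliminaries}

We write $vK$, $Kv$, $\cO_K$, $\fm_K$ and $K^h$ for the value group,
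residue field, valuation ring, valuation ideal and henselization of a
valued field $K$, and $\Q\Gamma$ for the divisible hull of an ordered
abelian group $\Gamma$. Formulas are taken in the language of rings with
the relation $vx\leq vy$, and $\ec$ stands for ``is existentially closed
in''.

\begin{definition}
A valued field $K$ is {\em algebraically complete} if it is henselian and
$[L:K]=(vL:vK)[Lv:Kv]$ for all finite $L|K$. It is {\em maximal} if it
has no proper immediate extension. An ordered abelian group $\Gamma$ is a
{\em $\Z$-group} if it has a least positive element $1$ and
$\Gamma=n\Gamma+\{0,\dots,n-1\}$ for all $n\geq1$. A field $\bk$ is
{\em large} if each $\bk$-curve with a smooth rational point has
infinitely many rational points.
\end{definition}

Besides Hensel's Lemma and the basic properties of henselizations and of
composite valuations, we use the following classical facts.

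\begin{itemize}
\item[(F1)] (See \cite{En,EP}.) Let $F|E$ be finite, and let
$w_1,\dots,w_s\colon F^\times\to\Q(vE)$ be the extensions of a valuation
$v$ of $E$. Let $e_i$ be the ramification indices, $f_i$ the residue
degrees, and $d_i=[(F,w_i)^h:E^h]$. Then $\sum d_i=[F:E]$, and
$e_if_i\leq d_i$, with equality in residue characteristic $0$.

\item[(F2)] (See \cite{En,EP}.) A finite extension $F$ of a henselian
field $E$ lies in the absolute inertia field of $E$ if and only if it is
{\em unramified}, that is, $Fv|Ev$ is separable of degree $[F:E]$. If
$E\subseteq N$ are both henselian, then every separable algebraic
extension of $Ev$ within $Nv$ is the residue field of an algebraic
extension of $E$ within $N$.

\item[(F3)] (\cite[Theorems 2--4]{Ka}.) Suppose that $K$ has no proper
immediate algebraic extension. If $b$ is a limit, in some extension, of a
pseudo-Cauchy sequence from $K$ without limit in $K$, then $K(b)|K$ is
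immediate. An arbitrary valued field $K$ is maximal if and only if each
of its pseudo-Cauchy sequences has a limit in $K$; equivalently, each
chain of cosets of $\cO_K$-submodules of $K$ has a common point.

\item[(F4)] (See \cite[\S3.1]{Ma}.) An inclusion of nontrivial divisible
ordered abelian groups is elementary. So is the inclusion in a $\Z$-group
of a pure subgroup containing~$1$.

\item[(F5)] (\cite{Po}, \cite[\S5.3]{Ja}.) A field $\bk$ is large if and
only if $\bk\ec\bk((t))$, if and only if every $h\in\bk[Y,Z]$ with
$h(0,0)=0\neq\frac{\partial h}{\partial Z}(0,0)$ has infinitely many
zeros in $\bk^2$. In particular, largeness is an elementary property.
\end{itemize}

A {\em valuation} on a $K$-vector space $V$ is a map $w$ from
$V\setminus\{0\}$ to an ordered abelian group containing $vK$, extended
by $w0=\infty$, such that $w(cy)=vc+wy$ and $w(y+y')\geq\min\{wy,wy'\}$.
A basis $b_1,\dots,b_d$ is a {\em valuation basis} if
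$w\sum c_ib_i=\min w(c_ib_i)$ for all $c_i\in K$. The next two lemmas are
well known (cf.~\cite{CKR}); we include their proofs.

\begin{lemma}\label{gs}
Let $(V,w)$ be a finite-dimensional valued $K$-vector space. Suppose that
$w(y-W)$ has a maximum whenever $W$ is a subspace with a valuation basis
and $y\in V\setminus W$. Then $V$ has a valuation basis. The hypothesis
always holds if $K$ is maximal.
\end{lemma}

\begin{proof}
If $b\in y-W$ has maximal value, then $w(b+u)=\min\{wb,wu\}$ for all
$u\in W$. So $b$ extends a valuation basis of $W$ to one of $W+Ky$, and
the first assertion follows by induction.

For $\lambda\in w(y-W)$, the set $\{u\in W: w(y-u)\geq\lambda\}$ is a
coset of $\{u\in W:wu\geq\lambda\}$. In the coordinates of a valuation
basis, it is therefore a product of cosets of $\cO_K$-submodules of $K$.
These sets form a chain. If $K$ is maximal, they have a common point by
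(F3), and there the maximum is attained.
\end{proof}

\begin{lemma}\label{count}
In the situation of {\rm (F1)}, put $w=\min_i w_i$. If $(F,w)$ has a
valuation basis over $E$, then $d_i=e_if_i$ for all $i$.
\end{lemma}

\begin{proof}
Scale the basis so that values which are congruent modulo $vE$ are equal.
The basis elements of value $\lambda$ are $Ev$-linearly independent in
\[
\{w\geq\lambda\}/\{w>\lambda\}\ \hookrightarrow\
\bigoplus_i\,\{w_i\geq\lambda\}/\{w_i>\lambda\}.
\]
The $i$-th summand has dimension $f_i$ if $\lambda\in w_iF$, and is zero
otherwise. Summing over the values $\lambda$ that occur, we get
$[F:E]\leq\sum e_if_i$. Now apply (F1).
\end{proof}

\section{Properties of extremal fields}\label{sectprop}

Throughout this section, $\ca{K}=(K,\Gamma,\bk;v)$ is extremal with
$\Gamma\neq0$, and $\cO=\cO_K$. Thus
$vf(\cO^n)\subseteq\Gamma\cup\{\infty\}$ has a maximum for each
$f\in K[X_1,\dots,X_n]$. As in~\cite{AKP}, we reach finite extensions
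through the norm.

\begin{proposition}\label{ac}
The field $K$ is henselian. If $L|K$ is finite, then $vf(\cO^n)$ has a
maximum for each $f\in L[X_1,\dots,X_n]$, and $L$ has a valuation basis
over $K$. In particular, $\ca{K}$ is algebraically complete.
\end{proposition}

\begin{proof}
Let $g\in\cO[X]$ and $a\in\cO$ satisfy $vg(a)>0=vg'(a)$. Extremality,
applied to $g(a+g(a)X)$, gives $b\in a+g(a)\cO$ with $vg(b)$ maximal.
Newton's step $b'=b-g(b)/g'(b)$ stays in $a+g(a)\cO$, and
$vg(b')\geq2vg(b)$. As $vg(b)>0$, this forces $g(b)=0$. So $K$ is
henselian.

Consequently $vN_{L|K}(y)=[L:K]\,vy$ for $y\in L$. Applying extremality
to the polynomial $N_{L|K}(f)$ over $K$, we see that $vf(\cO^n)$ has a
maximum.

Let $b_1,\dots,b_r$ be a valuation basis of a subspace $W\subseteq L$,
and let $y\in L\setminus W$. Scale the $b_i$ so that $vb_i\leq vy$, and
put $f=y-\sum b_iX_i$. Then $vf(c)<vy=vf(0)$ for
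$c\in K^r\setminus\cO^r$. So the maximum of $vf(\cO^r)$ is also the
maximum of $v(y-W)$, and Lemmas~\ref{gs} and~\ref{count} apply.
\end{proof}

The next lemma allows us to maximize subject to a constraint.

\begin{lemma}\label{constr}
Assume that $K$ is not algebraically closed. Let $P\in K[X_1,\dots,X_n]$
and $\emptyset\neq T\subseteq\Gamma$ satisfy
\[
\{va_1: a\in\cO^n,\ vP(a)>0\}\ \subseteq\ T\ \subseteq\
\{va_1: a\in\cO^n,\ P(a)=0\}.
\]
Then $T$ has a maximum.
\end{lemma}

\begin{proof}
Scale a valuation basis of a proper finite extension of $K$ so that it
begins with $1,\theta$, where $v\theta>0$. For $f=P+\theta X_1$ and
$a\in\cO^n$ we have
\[
vf(a)=\min\{vP(a),\ v\theta+va_1\}.
\]
Choose $a$ with $vf(a)$ maximal. Comparison with the zeros of $P$ shows
that $vf(a)\geq v\theta+\tau>0$ for all $\tau\in T$. Hence $vP(a)>0$, so
that $va_1\in T$, and $va_1\geq\tau$ for all $\tau\in T$.
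\end{proof}

The two constraints used below are adapted from the test polynomials
of~\cite{AKP}.

\begin{theorem}\label{nec}
Either $\Gamma$ is a $\Z$-group, or $\Gamma$ is divisible and $\bk$ is
large.
\end{theorem}

\begin{proof}
If $K$ is algebraically closed, the second alternative holds. So assume
that it is not. Take any $\gamma=vc>0$ in $\Gamma$ and any $n\geq1$.
Lemma~\ref{constr} applies to
\[
P=c^{-1}X^nY-1,\qquad T=\{\tau\in\Gamma:0\leq n\tau\leq\gamma\}.
\]
For $\tau=\max T$, the remainder $\rho=\gamma-n\tau$ satisfies
$0\leq\rho<n\varepsilon$ for all $\varepsilon>0$ in $\Gamma$. If $\Gamma$
has a least positive element $1$, then $\rho\in\{0,\dots,n-1\}$, and so
$\Gamma$ is a $\Z$-group. Otherwise $\rho=0$: a positive $\rho$ would be
a sum of $n$ positive elements, and the least of them, $\varepsilon$,
would satisfy $n\varepsilon\leq\rho$. So in this case $\Gamma$ is
divisible.

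Suppose now that $\Gamma$ is divisible and $\bk$ is not large. By (F5),
there is $h\in\cO[Y,Z]$ whose reduction $\bar h$ has only finitely many
zeros in $\bk^2$, while $0$ is a simple root of $\bar h(0,Z)$. Put
$g=Y\prod_j(Y-a_j)$, where the $a_j\in\cO^\times$ lift the nonzero first
coordinates of these zeros. As $\Gamma$ is divisible, a proper finite
extension $L|K$ has a valuation basis beginning with $1,\theta$, where
$v\theta=0$. The form $H=N_{L|K}(X+\theta Y)$ then satisfies
$vH(x,y)=[L:K]\min\{vx,vy\}$ on $K^2$. Set
\[
P=H\big(c^{-1}Xg(Y)-1,\ h(Y,Z)\big),\qquad
T=\{\tau\in\Gamma:0\leq\tau<\gamma\}.
\]
If $x,y,z\in\cO$ and $vP(x,y,z)>0$, then $vx+vg(y)=\gamma$ and
$vh(y,z)>0$. The latter gives $vg(y)>0$, so $vx\in T$. Conversely, given
$\tau\in T$, take $y$ with $vy=\gamma-\tau>0$. Then $x=c/g(y)$ has value
$\tau$, and Hensel's Lemma gives $z\in\cO$ with $h(y,z)=0$, so that
$P(x,y,z)=0$. By Lemma~\ref{constr}, $T$ has a maximum. This is
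impossible in a divisible group.
\end{proof}

\section{Characterization of extremal fields}\label{sectchar}

\begin{definition}
A nontrivially valued, algebraically complete field $L$ is
{\em admissible} if
\begin{itemize}
\item[(Z)] $vL$ is a $\Z$-group and $\cha Lv=0$, or
\item[(D)] $vL$ is divisible and $Lv$ is perfect.
\end{itemize}
A nontrivially valued subfield $K$ of $L$ is {\em full} if it is
relatively algebraically closed in $L$, the extension $Lv|Kv$ is
algebraic and, in case {\rm (Z)}, $1\in vK$.
\end{definition}

A nontrivially valued henselian field is admissible of type (D) exactly
when all its finite extensions are unramified. Admissibility of either
type is an elementary property. Our goal is:

\begin{theorem}\label{suff}
Let $K$ be admissible, and in case {\rm (D)} assume that $Kv$ is large.
Then $K$ is extremal.
\end{theorem}

We begin by finding maximal ground fields. The first lemma is essentially
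a special case of \cite[Lemma~3.7]{KuT}.

\begin{lemma}\label{full}
If $K$ is a full subfield of an admissible field $L$, then $K$ is
admissible, $Kv=Lv$ and $vK\prec vL$.
\end{lemma}

\begin{proof}
Being relatively algebraically closed in $L$, the field $K$ is henselian
and perfect, because $L$ is.

In case (D), take $\sigma$ in the absolute inertia group of $K$. Since
$K^{\rm alg}\cap L=K$, it extends to an automorphism of $L^{\rm alg}|L$.
This automorphism lies in the inertia group of $L$, because $K^{\rm alg}$
and $L^{\rm alg}$ have the same residue field. That group is trivial, so
$\sigma=1$. Hence all finite extensions of $K$ are unramified, and $K$ is
admissible of type (D). In case (Z), $K$ is algebraically complete by
(F1).

In both cases $Kv$ is perfect, so $Kv=Lv$ by (F2). In view of (F4), it
remains to show that $vK$ is pure in $vL$ in case (Z). Let $a\in L^\times$
with $n\,va\in vK$. Since $Kv=Lv$, there is $c\in K$ with
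$a^n/c\in1+\fm_L$. By Hensel's Lemma, $a^n/c=u^n$ for a unit $u$ of
$\cO_L$. Then $a/u$ is algebraic over $K$, so $a/u\in K$ and $va\in vK$.
\end{proof}

\begin{lemma}\label{hull}
Let $K^*$ be a $|K|^+$-saturated elementary extension of an admissible
field $K$. Then there is a maximal field $M$ with
$K\subseteq M\subseteq K^*$, $vM=vK$ and $Mv=K^*v$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, take an intermediate field $M$ with $vM=vK$ which cannot
be enlarged within $K^*$ without enlarging the value group. It is
relatively algebraically closed in $K^*$, as $vK^*/vK$ is torsion free.
Further, $K^*v|Mv$ is algebraic, as adjoining an element with
transcendental residue preserves the value group. So $M$ is full. By
Lemma~\ref{full}, it is algebraically complete and $Mv=K^*v$.

The successive differences in a pseudo-Cauchy sequence from $M$ have
distinct values in $vK$. So the sequence has at most $|K|$ terms, and by
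saturation it has a limit $b\in K^*$. If it had no limit in $M$, then
$M(b)|M$ would be a proper immediate extension by (F3), contrary to the
choice of $M$. Hence $M$ is maximal.
\end{proof}

The next lemma could be deduced from the Generalized Stability
Theorem~\cite{KuI}. We prove it directly, by a dimension count modelled
on those in the theory of constant reductions (cf.~\cite{GMP}). Recall
that if $z$ lies in an extension of a valued field $M$ and
$vz\notin\Q(vM)$, then
\begin{equation}\label{gauss}
v\sum c_iz^i=\min_i\,(vc_i+i\,vz)\qquad(c_i\in M),
\end{equation}
since the nonzero terms have distinct values. Hence every nonzero element
of $M(z)$ has the form $cz^i(1+\varepsilon)$ with $c\in M$, $i\in\Z$ and
$v\varepsilon>0$.

\begin{lemma}\label{curve}
Let $M$ be a maximal field with value group $\Gamma$. Let $F\neq M$ be a
finitely generated valued extension of transcendence degree at most $1$,
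with $Fv=Mv$ and $vF/\Gamma$ torsion free. Then $F\subseteq M(z)^h$ for
some $z\in F^\times$ with $vz\notin\Q\Gamma$.
\end{lemma}

\begin{proof}
As $F|M$ cannot be immediate, some $x\in F^\times$ has
$vx\notin\Gamma$, and hence $vx\notin\Q\Gamma$. Then $F|M(x)$ is finite,
so $\Gamma\oplus\Z\,vx$ has finite index in $vF$, and $vF/\Gamma$ is
infinite cyclic. Choose $z\in F$ such that $\zeta=vz$ generates it, and
put $E=M(z)$. Then $F|E$ is immediate, of finite degree $d$, say. Let $w$
be the minimum of the extensions of $v|_E$ to $F$. By Lemma~\ref{count},
we will have $F^h=E^h$ as soon as we find a valuation basis of $(F,w)$
over $E$. For $\lambda=\gamma+q\zeta\in\Q\Gamma\oplus\Q\zeta$, write
$\ord\lambda=q$.

Take a basis $y_1,\dots,y_d$ of $F|E$ which is integral over $M[z]$, and
an integer $C\geq0$ such that all $z^{-C}y_j$ are integral over
$M[z^{-1}]$. For $m\geq1$, let $V$ be the $M$-span of the $dm$ linearly
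independent elements $z^iy_j$ with $0\leq i<m$. Let $0\neq g\in V$ have
minimal polynomial $X^r+p_1X^{r-1}+\dots+p_r$ over $E$. Since $g$ is
integral over $M[z]$ and $z^{-m-C}g$ is integral over $M[z^{-1}]$, each
$p_i$ lies in $M[z]$ and has degree at most $i(m+C)$. Now $wg$ is the
least value of a conjugate of $g$, that is, $wg=\min_i(vp_i)/i$. So
\eqref{gauss} gives
\[
0\leq\ord wg\leq m+C.
\]

By Lemma~\ref{gs}, $(V,w)$ has a valuation basis over $M$. Take $m$ so
large that $dm>(d-1)(m+C+1)$. Then this basis has $d$ members
$g_1,\dots,g_d$ for which the numbers $\ord wg_j$ have the same integer
part. We claim that they form a valuation basis of $F$ over $E$.

Consider a nontrivial $E$-linear combination of the $g_j$, and let
$\lambda$ be the least value of its terms. Modulo elements of value
$>\lambda$, it equals a nonempty sum $\sum_{j\in J}c_jz^{i_j}g_j$ with
$c_j\in M$, all of whose terms have value $\lambda$. Since
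$i_j+\ord wg_j=\ord\lambda$, the exponents $i_j$ with $j\in J$ are all
equal to the same integer $i$. The sum is therefore
$z^i\sum_{j\in J}c_jg_j$. It has value $\lambda$, because the $g_j$
belong to a valuation basis over $M$.
\end{proof}

In $M(z)^h$, we are free to move the generator.

\begin{lemma}\label{move}
Let $M$ be henselian with value group $\Gamma$, and let $z\neq0$ lie in
an extension, with $vz\notin\Q\Gamma$. Let $\varphi(Z)$ be an existential
formula over $M$ such that $\varphi(z)$ holds in $M(z)^h$.
\begin{itemize}
\item[a)] If $N\supseteq M$ is henselian, $z'\in N^\times$, and $vz'$
realizes the same cut in $\Q\Gamma$ as $vz$, then $\varphi(z')$ holds in
$N$.
\item[b)] There is an open interval $I$ containing $vz$, with endpoints
in $\Q\Gamma\cup\{\pm\infty\}$, such that $\varphi(b)$ holds in $M$ for
all $b\in M^\times$ with $vb\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
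By \eqref{gauss}, $z\mapsto z'$ defines an embedding of valued fields
$M(z)\to N$ over $M$. It extends to $M(z)^h$, which proves a). If b) were
false, then by compactness some elementary extension of $M$ would contain
an element $z'$ contradicting a).
\end{proof}

The following special case of the existential Ax--Kochen--Ershov
Principle of \cite{KuT} is where henselian rationality would normally
enter. The idea of saturating a pair of fields and composing with a
maximal subfield appears in~\cite{CKR}, where existential closedness in
maximal immediate extensions is a hypothesis. Lemma~\ref{hull} allows us
to use it to prove existential closedness.

\begin{proposition}\label{exc}
If $K$ is a full subfield of an admissible field $L$, then $K\ec L$.
\end{proposition}

\begin{proof}
For $x_1,\dots,x_r\in L$, the relative algebraic closures in $L$ of the
fields $K(x_1,\dots,x_i)$ form a tower of full subfields, with steps of
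transcendence degree at most $1$. So it suffices to prove $K\ec F$ for
every full $K$ and every finitely generated subextension $F|K$ of
transcendence degree $1$. By Lemma~\ref{full}, $K$ is admissible,
$Fv=Kv$, and $\Gamma:=vK\ec vF$.

Take a $|K|^+$-saturated elementary extension $(F^*,K^*)$ of the pair
$(F,K)$, and take $M\subseteq K^*$ as in Lemma~\ref{hull}. The compositum
$FM\subseteq F^*$ differs from $M$, since $F\cap K^*=K$. Its residue
field is $Mv$, since $Mv=K^*v=F^*v$. From $\Gamma\ec vF\prec vF^*$ we get
$\Gamma\ec v(FM)$; in particular, $v(FM)/\Gamma$ is torsion free. So
Lemma~\ref{curve} gives $z\in FM$ with $vz\notin\Q\Gamma$ and
$F\subseteq M(z)^h$.

Let $\varphi$ be an existential sentence over $K$ which holds in $F$, and
hence in $M(z)^h$. The interval $I$ of Lemma~\ref{move}\,b) meets
$\Gamma$, because $\Gamma\ec v(FM)$. Thus $\varphi$ holds in $M$, hence
in $K^*$, hence in $K$.
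\end{proof}

We can now reduce extremality to a question about a curve. As
in~\cite{AKP}, we start by realizing the supremum in a saturated
extension.

\begin{proof}[Proof of Theorem~\ref{suff}]
Put $\Gamma=vK$. Suppose that $f\in K[X_1,\dots,X_n]$ and that
$S=vf(\cO_K^n)$ has no maximum. Take $K^*$ and $M$ as in
Lemma~\ref{hull}. Since $K\prec K^*$,
\begin{equation}\label{same}
vf(\cO_{K^*}^n)\cap(\Gamma\cup\{\infty\})=S.
\end{equation}
By saturation, there is $a\in\cO_{K^*}^n$ such that $u=f(a)$ satisfies
$vu>S$. By \eqref{same}, $vu\notin\Gamma\cup\{\infty\}$.

The relative algebraic closure of $M(u)$ in $K^*$ is full. By
Proposition~\ref{exc}, we may therefore take the solution $a$ of $f(a)=u$
to be algebraic over $M(u)$. Lemma~\ref{curve} then gives $z\in M(a)$
with $\zeta=vz\notin\Q\Gamma$ and $M(a)\subseteq M(z)^h$. Write
$vu=v(cz^m)$ with $c\in M^\times$ and $0\neq m\in\Z$. Replacing $z$ by
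$z^{-1}$ if necessary, we assume that $m>0$. The formula
\[
\varphi(Z):\qquad \exists X_1,\dots,X_n\in\cO\quad
vf(X_1,\dots,X_n)=v(cZ^m)
\]
is satisfied by $z$ in $M(z)^h$. It is enough to find $b\in M$, possibly
zero, such that $vb>\zeta$ and $\varphi(b)$ holds in $M$. Indeed,
\eqref{same} then gives $v(cb^m)\in S$, whereas $v(cb^m)>vu>S$.

Let $\eta$ be the upper endpoint of the interval $I$ of
Lemma~\ref{move}\,b). If $\zeta<vb<\eta$ for some $b\in M$, we are done.
So assume that no element of $\Gamma$ lies strictly between $\zeta$ and
$\eta$.

\smallskip\noindent
\underline{Case 1}: \ $\eta=\infty$. Then $\zeta>\Gamma$. Equip $M((t))$
with the composition of the $t$-adic valuation and $v$. This valuation is
henselian, its ring is $\cO_M+tM[[t]]$, and the value of $t$ exceeds
$\Gamma$. By Lemma~\ref{move}\,a), $\varphi(t)$ holds in $M((t))$.
Setting $t=0$ in a witness gives a zero of $f$ in $\cO_M^n$. So we can
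take $b=0$.

\smallskip\noindent
\underline{Case 2}: \ $\eta\in\Q\Gamma$. If $\Gamma$ were a $\Z$-group,
there would be $\beta\in\Gamma$ with $\beta<\eta\leq\beta+1$. Then
$\beta<\zeta<\beta+1$, which is impossible in $vK^*$. So $\Gamma$ is
divisible and $\bl=Mv=K^*v$ is large. Take $b\in M$ with $vb=\eta$.

By (F5), $\bl$ is existentially closed in the $t$-adic henselization
$\bl(t)^h\subseteq\bl((t))$. Hence we may regard $\bl(t)^h$ as a subfield
of $M'v$, for a sufficiently saturated elementary extension $M'$ of $M$.
Take $y\in M'$ with residue $t^{-1}$. Then $M(y)^h\subseteq M'$ has
residue field $\bl(t)$. By (F2), it has an algebraic extension
$N\subseteq M'$ with residue field $\bl(t)^h$.

Let $v'$ be the composition of $v$ on $N$ and the $t$-adic valuation on
$Nv$. It is henselian and agrees with $v$ on $M$. The value $v'y$ is
negative, but larger than every negative element of $\Gamma$. So $v'(by)$
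realizes the same cut as $\zeta$, and $\varphi(by)$ holds in $(N,v')$ by
Lemma~\ref{move}\,a). Weak inequalities between values are preserved
under coarsening, so $\varphi(by)$ also holds in $(N,v)$. Since $vy=0$,
it follows that $\varphi(b)$ holds in $M'$, and therefore in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
The conditions are necessary by Proposition~\ref{ac} and
Theorem~\ref{nec}. Conversely, assume that they hold and that $K$ is
perfect with $\cha\bk=\cha K$. Then $\bk$ is perfect. If the
characteristic is $p>0$, then $\Gamma$ is $p$-divisible, so (i) can occur
only in characteristic $0$. Thus $K$ is admissible, and
Theorem~\ref{suff} applies.
\end{proof}

\section{A further result}\label{sectfurther}

Case (D) makes no assumption on the characteristics. So
Proposition~\ref{ac} and Theorems~\ref{nec} and~\ref{suff} also yield the
extension to mixed characteristic obtained by Anscombe and
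Kuhlmann~\cite{AK}:

\begin{theorem}
A nontrivially valued field with divisible value group and perfect
residue field is extremal if and only if it is algebraically complete and
its residue field is large.
\end{theorem}

The proof in \cite{AK} passes to an elementarily equivalent field with
value group $\mathbb{R}$; see \cite{JL} for a correction concerning that
step. No such reduction is needed here.

\end{document}
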